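\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\E{\varepsilon}\def\s{\sigma}\def\t{\tau}\def\vp{\varphi}
\def\G{\Gamma}\def\p{\partial}\def\ka{\kappa}
\def\cA{{\cal A}}\def\cK{{\cal K}}\def\cN{{\cal N}}

\begin{document}

\title{Convergence of the tension expansion and the\\
zero--tension limit of strings in curved space--time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{130mm}{\small The perturbation series for a classical string near a
null or timelike geodesic segment is proved to converge in any analytic
space--time, under the sole condition that the amplitude $a$ of the initial
deviation is small. Its $n$-th term is bounded by $(Ca)^{\lceil n/2\rceil}$.
For smooth metrics the series is asymptotic. Convergence of the expansions in
the tension follows. For $D\ge4$ the zero--tension limits of closed strings
are shown to be exactly the continuous families of causal geodesics, massive
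ones included.}
\end{center}

\bigskip\bigskip

Exact solutions for a string in a gravitational field are rare, and its
motion is usually studied by one of three expansions. De Vega and S\'anchez
[1] expanded around the geodesic of the centre of mass. In [2,3] the zero
approximation is a null string and the series runs in even powers of the
tension. Zheltukhin [4] expanded around a null geodesic in the rescaled
tension $\E=\gamma/\alpha'$ and derived the equations of orders $n=0,1,2$.
His scheme was made covariant in [5], and the expansion around a null geodesic
was matched to all orders with the Penrose expansion of the metric in [6].
All these series are formal: to our knowledge, neither convergence nor an
error estimate has been proved for any of them in a general metric. They also
differ about the zero approximation. It is massive in [1] and necessarily
massless in [4,5], while the zero--tension limit is customarily identified
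with the null string [7,8].

Here we prove one estimate, valid in all orders, from which the convergence of
all three expansions follows (statement (I) below). It assumes nothing about
the wavelengths of the oscillations or the size of their velocities. We then
show that the estimate is attained in the second order, where it is saturated
by the spin--curvature force (II). Finally, we find all zero--tension limits
of closed strings (III).

Let the $D$--dimensional space--time be smooth and time oriented, with metric
$G_{MN}$ of signature $(+,-,\dots,-)$, and write
$\G(x)(k,l)^M=\G^M_{PQ}(x)k^Pl^Q$. In the gauge of [4] the equations of
motion and the constraints of the Nambu--Goto string are
\begin{equation}\label{eom}
\ddot x-\E^2x''+\G(x)(\dot x,\dot x)-\E^2\G(x)(x',x')=0,
\end{equation}
\begin{equation}\label{con}
(\dot x\pm\E x')^2=0 .\tag{\ref{eom}$'$}
\end{equation}
By a \emph{string} we mean a solution for which $\dot x\pm\E x'$ lie in the
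closed future cone. Cusps are allowed. A closed string is $2\pi$--periodic in
$\s$. In the variables $\xi=\s/\E$, $u=\xi+\t$, $v=\xi-\t$,
Eq.~\eqref{eom} becomes
\begin{equation}\label{wm}
x_{uv}+\G(x)(x_u,x_v)=0 .
\end{equation}
Thus $x_u$ is parallel transported along the $v$--lines and $x_v$ along the
$u$--lines, so the constraints and the time orientation need only be imposed
at $\t=0$. We consider solutions with continuous $x,x_u,x_v,x_{uv}$ and use
the standard local theory of semilinear wave equations. A solution exists for
a short time, is unique in the domain of dependence, is smooth for smooth
data, and continues as long as $x$ stays in a compact set and $x_u,x_v$ stay
bounded.

As the zero approximation take any future directed null or timelike geodesic
$\vp(\t)$, $0\le\t\le\ell$, prolonged slightly at both ends. Choose a parallel
frame $e_0=\dot\vp,e_1,\dots,e_{D-1}$. Pull the metric back to a thin tube
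around the $x^0$--axis by the Fermi map
$x\mapsto\exp_{\vp(x^0)}(\sum_{M\ge1}x^Me_M)$. Then $\vp=\t e_0$, and on the
axis $\G=0$ and $G_{MN}$ is constant. Let $|\cdot|$ be the Euclidean norm in
these coordinates. Since the metric is almost constant in the tube, there is a
linear function $t$ such that
\begin{equation}\label{cone}
|k|\le t(k)\quad\mbox{for all future causal vectors $k$ in the tube.}
\end{equation}
Below, $C$ and $c$ denote positive constants which depend only on $\ell$, the
tube and bounds for the metric in it. They can be chosen uniformly for a
compact family of geodesics.

Fix an interval $I$ of the $\xi$--axis of length $2\ell$. Its future domain of
dependence is the triangle $\Delta=\{u,v\in I,\ u\ge v\}$, whose apex has
$\t=\ell$. Put $x=\vp+Z$ and write the initial data as
\begin{equation}\label{data}
Z(0,\xi)=A(\xi)+B(\xi),\qquad \dot Z(0,\xi)=A'(\xi)-B'(\xi),
\end{equation}
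with $A,B\in C^1(I)$. We measure them by their amplitude and their variation,
\begin{equation}\label{ab}
a=\sup_I|A|+\sup_I|B|,\qquad b=a+\int_I(|A'|+|B'|)\,d\xi .
\end{equation}
Small $a$ means that this piece of the string starts near $\vp(0)$ and that
its velocity is close to $e_0$ \emph{on average}. The constraints bound $b$
automatically. Indeed, at $\t=0$ the vectors $x_u=\frac12e_0+A'$ and
$-x_v=\frac12e_0-B'$ are future causal, so \eqref{cone} gives
$\int_I|\frac12e_0+A'|\le\ell\,t(e_0)+Ca$, and likewise for $B$. Hence
\begin{equation}\label{bC}
b\le C\quad\mbox{for every string with $a\le c$.}
\end{equation}

Replace $A,B$ by $\lambda A,\lambda B$, expand $Z=\sum\lambda^nZ_n$ and put
$\lambda=1$. This defines the perturbation series
\begin{equation}\label{ser}
x=\vp+Z_1+Z_2+\dots
\end{equation}
To write the equations for its terms, let
$\sum_{|\nu|\ge1}\G_\nu(\t)Z^\nu$ be the Taylor series of $\G(\vp+Z)$. On the
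axis $\p_L\G^M_{0Q}=R^M{}_{QL0}$, which fixes our sign of the curvature.
With $K^M{}_L(\t)=R^M{}_{0L0}$, the expression
\[
\cN(Z)=\G(\vp+Z)(\vp_u+Z_u,\vp_v+Z_v)+\tfrac14KZ
\]
begins with quadratic terms, because $\vp_u=-\vp_v=\frac12e_0$. Its
coefficient $\cN_n$ at $\lambda^n$ therefore involves only
$Z_1,\dots,Z_{n-1}$, and \eqref{wm} gives
\begin{equation}\label{rec}
\ddot Z_n-\p_\xi^2Z_n+KZ_n=4\cN_n ,
\end{equation}
\begin{equation}\label{N2}
\cN_1=0,\qquad 4\cN_2^M=-2R^M{}_{QL0}Z_1^L\dot Z_1^Q
-\tfrac12Z_1^LZ_1^P\p_L\p_P\G^M_{00}.\tag{\ref{rec}$'$}
\end{equation}
Here $Z_1$ has the data \eqref{data} and the other terms have zero data. For
$n=1,2$ these are the fluctuation equations of [1,4--6] in Fermi coordinates.
Put
\[
\delta_n=a^{\lceil n/2\rceil}b^{\lfloor n/2\rfloor}.
\]

\medskip\noindent
{\bf (I)} {\it Let the metric be analytic. For arbitrary, even complex, $C^1$
data one has $|Z_n|\le C^n\delta_n$ on $\Delta$ for all $n\ge1$. If $ab\le c$,
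the series \eqref{ser} converges uniformly on $\Delta$, together with its
first derivatives, to the solution of \eqref{wm}. In particular, it converges
for every string with $a\le c$, and then
\begin{equation}\label{main}
|Z_n|\le(Ca)^{\lceil n/2\rceil}.
\end{equation}
Let the metric be only smooth, and let $N\ge1$. Then $|Z_N|\le C_N\delta_N$,
and every string with $a\le c_N$ exists on the whole of $\Delta$ and obeys
\begin{equation}\label{rem}
|x-\vp-Z_1-\dots-Z_N|\le C_N\,\delta_{N+1}.\tag{\ref{main}$'$}
\end{equation}}

The difficulty is that $Z_u$ and $Z_v$ are not small. We overcome it by
measuring the even and the odd terms of the series in different norms. Assume
$a>0$ and put
\[
\ka=\sqrt{a/b}\le1,\qquad \mu=1+(|A'|+|B'|)/b ,
\]
so that $\int_I\mu\le2\ell+1$. For a complex function $f\in C^1(I)$ and a
parity $i\in\{0,1\}$ define
\[
\|f\|_i=\ka^{-i}\sup|f|+\ka^{i}\sup(|f'|/\mu).
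\]
Parities in subscripts are added modulo 2. Let $\int f\,dg$ be the primitive
of $fg'$ which vanishes at the centre of $I$. We claim that
\begin{equation}\label{young}
\|fg\|_{i+j}+\Big\|\int f\,dg\Big\|_{i+j}\le C\|f\|_i\|g\|_j .
\end{equation}
Let both norms on the right equal 1, and put $k=|i-j|$. Then
$|f|\le\ka^i$, $|f'|\le\ka^{-i}\mu$, and similarly for $g$. Hence
$|fg|\le\ka^k$ and $|fg'|,|f'g|\le\ka^{-k}\mu$. It remains to check that
$|\int f\,dg|\le C\ka^k$. For $i\ge j$ this follows from $|fg'|\le\ka^k\mu$.
For $i<j$ we integrate by parts and use $|fg|\le\ka^k$ and
$|f'g|\le\ka^k\mu$.

Next let $\cA_i$ be the space of functions on the square $I\times I$ of the
form $F=\sum_kf_k(u)g_k(v)$ with finite norm
\[
\|F\|_i=\inf\sum_k\|f_k\|_{j_k}\|g_k\|_{i+j_k}.
\]
The infimum is over all countable representations and all choices of the
parities $j_k$. Vectors are measured by their largest component. The
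definition gives
\begin{equation}\label{pt}
\begin{gathered}
|F|\le\ka^i\|F\|_i,\qquad |F_{uv}|\le\ka^{-2}\mu(u)\mu(v)\|F\|_i,\\
|F_u|\le\ka^{-i}\mu(u)\|F\|_i,\qquad |F_v|\le\ka^{-i}\mu(v)\|F\|_i .
\end{gathered}
\end{equation}
The space $\cA_i$ is complete, since the sum of an absolutely convergent
series of its elements has a representation of the same form. By
\eqref{young}, $\|F_1F_2\|_{i+j}\le C\|F_1\|_i\|F_2\|_j$.

Smooth functions belong to both spaces:
\begin{equation}\label{C4}
\|F\|_i\le C\ka^{-i}\|F\|_{C^4(I\times I)} .
\end{equation}
To see this, extend $F$ to a $C^4$ function of period $4\ell$ in each
variable. By the Cauchy--Schwarz inequality and Parseval's identity, its
Fourier coefficients obey $\sum|F_{kl}|(1+|k|)(1+|l|)\le C\|F\|_{C^4}$. Now
apply $\|f\|_i\le\ka^{-i}\|f\|_{C^1}$ to the exponentials. On the square $\t$
runs over $[-\ell,\ell]$, so we extend the coefficients $\G_\nu(\t)$ to
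negative $\t$ by a fixed bounded linear extension operator in $C^4$. This
changes nothing on $\Delta$. For an analytic metric, Cauchy's inequalities and
\eqref{C4} give $\|\G_\nu\|_0\le C^{|\nu|}$. Also $\|\vp\|_0\le C$.

The solution of $W_{uv}=F$ with zero Cauchy data on the diagonal $u=v$ is
\[
JF(u,v)=-\int_v^udu'\int_v^{u'}dv'\,F(u',v').
\]
In particular,
\begin{equation}\label{Jd}
\begin{aligned}
J(F_u)&=-\int_v^u[F(u,s)-F(s,s)]\,ds,\\
J(F_v)&=-\int_v^u[F(s,s)-F(s,v)]\,ds .
\end{aligned}
\end{equation}
The nonlinearity of \eqref{wm} contains one $u$--derivative and one
$v$--derivative, and for such products
\begin{equation}\label{tri}
\|J(F_1\,\p_uF_2\,\p_vF_3)\|_{i+j+k}\le C\|F_1\|_i\|F_2\|_j\|F_3\|_k .
\end{equation}
It suffices to check this for $F_m=f_m(u)g_m(v)$. The product then equals
$\Phi'(u)\Psi'(v)$, where $\Phi=\int f_1f_3\,df_2$ and
$\Psi=\int g_1g_2\,dg_3$. With $\Omega=\int\Psi\,d\Phi$, direct integration
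gives
\[
J\big(\Phi'(u)\Psi'(v)\big)
=\Phi(u)\Psi(v)-\Phi(v)\Psi(v)-\Omega(u)+\Omega(v).
\]
Each of the four terms obeys \eqref{tri}, by \eqref{young} and $\|1\|_0=1$.

We can now solve the linear equations \eqref{rec} on the whole interval, with
no smallness assumption on $\ell$ or $K$. The operator $\cK F=\frac14J(KF)$ is
bounded in $\cA_i$, by \eqref{tri} with $F_2=F_3=u-v$. Induction on $n$ gives
$|\cK^nF|\le C^n|u-v|^{2n}\sup|F|/(2n)!$. Moreover, $J$ maps $C^k$ boundedly
into $C^{k+1}$, so $\cK^4$ maps $C^0$ into $C^4$. By \eqref{C4} and
\eqref{pt},
\[
\|\cK^{n+4}F\|_i\le C\ka^{-i}\sup|\cK^nF|\le\frac{C^{n+1}}{(2n)!}\,\|F\|_i .
\]
The powers of $\ka$ have cancelled. Hence $(1-\cK)^{-1}=\sum\cK^n$ has norm at
most $C$ in $\cA_0$, in $\cA_1$ and in $C^0$, and
\begin{equation}\label{Zn}
Z_1=(1-\cK)^{-1}[A(u)+B(v)],\qquad Z_n=-(1-\cK)^{-1}J\cN_n\quad(n\ge2).
\end{equation}

Let $z_n$ be the norm of $Z_n$ in the space whose parity is that of $n$. The
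choice of $\ka$ gives $z_1\le C(a/\ka+\ka b)=2C\sqrt{ab}$. The expression
$J\cN(Z)$ is the sum of those terms $J(\G_\nu Z^\nu\,\p_uF_2\,\p_vF_3)$ which
have degree at least two in $Z$, where $F_2,F_3$ are components of $Z$ or of
$\vp$. There are at most $C^k$ terms of degree $k$. By \eqref{tri}, together
they define a $k$--linear map of norm at most $C^k$ which adds parities.
Therefore
\[
z_n\le\sum_{k\ge2}C^k\sum_{n_1+\dots+n_k=n}z_{n_1}\cdots z_{n_k}
\qquad(n\ge2).
\]
By induction, $z_n$ does not exceed the coefficient at $\lambda^n$ of the
solution of
\[
z=C\lambda\sqrt{ab}+\frac{(Cz)^2}{1-Cz},\qquad z|_{\lambda=0}=0 .
\]
By the implicit function theorem this solution is a holomorphic function of
$\lambda\sqrt{ab}$ in a fixed disc. Thus $z_n\le C^n(ab)^{n/2}$, and
\eqref{pt} yields
\begin{equation}\label{est}
|Z_n|\le C^n\delta_n,\qquad
|\p_uZ_n|\le C^na^{\lfloor n/2\rfloor}b^{\lceil n/2\rceil}\mu(u),
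\end{equation}
and the same bound for $\p_vZ_n$ with $\mu(v)$. If $ab\le c$, then for
$|\lambda|\le2$ the series $\sum\lambda^nZ_n$ converges uniformly with its
derivatives $\p_u,\p_v,\p_u\p_v$. Since $a\le b$, its sum is small and stays
where the Taylor series of $\G$ converges. The left side of \eqref{wm} is then
holomorphic in $\lambda$, and all its Taylor coefficients vanish. Putting
$\lambda=1$ and using \eqref{bC}, we obtain the analytic part of (I).

For a smooth metric, let the constants depend on $N$ and keep only the
$\G_\nu$ with $|\nu|\le N$. This does not change $Z_1,\dots,Z_N$. The above
proof used only $C^4$ bounds on the $\G_\nu$, so it gives \eqref{est} and a
solution $y$ of the truncated equation with the data \eqref{data}. By
\eqref{bC} and \eqref{est}, $y$ obeys \eqref{rem}, $|y-\vp|\le Ca$, and
\begin{equation}\label{mu}
|y_u|\le C\mu(u),\qquad |y_v|\le C\mu(v),\qquad |y_{uv}|\le C\mu(u)\mu(v).
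\end{equation}
The last bound comes from the truncated equation itself. By Taylor's formula,
$y$ satisfies \eqref{wm} up to an error of at most $Ca^{N+1}\mu(u)\mu(v)$.

Consider the true string $x$ on a part $\t\le\t_1$ of $\Delta$ on which it
exists and stays in the tube. Its characteristics are causal curves, so by
\eqref{cone} their Euclidean length is at most $C$. Parallel transport along
them changes norms by a bounded factor, and hence $x$ also obeys \eqref{mu}.
For $w=x-y$ it follows that
\begin{multline*}
\G(x)(x_u,x_v)-\G(y)(y_u,y_v)\\
=\p_u[\G(y)(w,x_v)]+\p_v[\G(y)(y_u,w)]+O\big(\mu(u)\mu(v)|w|\big).
\end{multline*}
The function $w$ has zero Cauchy data. Applying $J$ and \eqref{Jd}, we get
\begin{multline*}
|w(u,v)|\le Ca^{N+1}+C\int_v^u\mu(s)\big(|w(u,s)|+|w(s,v)|\big)ds\\
+C\int_v^udu'\int_v^{u'}dv'\,\mu(u')\mu(v')|w(u',v')| .
\end{multline*}
Let $w_*$ be the supremum of $|w|\exp(-\Lambda\int_v^u\mu)$. Then
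$w_*\le Ca^{N+1}+C(2\Lambda^{-1}+\Lambda^{-2})w_*$. A large fixed $\Lambda$
gives $|w|\le Ca^{N+1}\le C\delta_{N+1}$, independently of $\t_1$. For small
$a$ the string thus stays well inside the tube, with bounded derivatives. It
therefore continues to all of $\Delta$, and (I) is proved.

Now let the metric be analytic, and turn to the expansions in the tension. In
the scheme of [4,5] the geodesic is null and
\begin{equation}\label{zh}
x=\vp(\t)+\E\psi(\t,\xi)+\E^2\chi(\t,\xi)+\dots
\end{equation}
Suppose that $A,B$ are holomorphic in $\E$ in a disc, vanish at $\E=0$, and
are bounded in $C^1(I)$ uniformly in the position of $I$. Then $a$, $b$ and
$b\mu$ are $O(|\E|)$. Each $Z_n$ is a continuous polynomial in the data, so by
\eqref{est} $x$ and its first derivatives are holomorphic in a disc
$|\E|<\E_0$. The triangles $\Delta$ cover the strip $0\le\t\le\ell$, and by
uniqueness the solutions agree on their overlaps. Hence \emph{the series
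\eqref{zh} converges uniformly on the strip}, in any analytic coordinates. If
the data obey \eqref{con}, the constraints hold in every order. The period in
$\xi$ enters none of the estimates. It may be treated as an independent
parameter and then set equal to $2\pi/\E$, as a closed string requires.

Such data are plentiful. Let $\bar e$ be null with $e_0\cdot\bar e=1$. Let
$\psi_0(\xi),\psi_1(\xi)$ be smooth, periodic and orthogonal to $e_0$ and
$\bar e$, with $\psi_0'\ne0$. At $\t=0$ put $x=\E\psi_0$ and
$\dot x=e_0+\E\psi_1+c_1\bar e+c_2\psi_0'$. The constraints
$\dot x\cdot\psi_0'=0$ and $\dot x^2+\E^2\psi_0'^2=0$ hold at $\E=c_1=c_2=0$,
where their Jacobian in $c_1,c_2$ is nonzero. They determine $c_1,c_2$ as
analytic functions of $\E$.

In the scheme of [2,3] it is $\s$, and not $\xi$, that is kept fixed. Let the
data $x(0,\s)$, $\dot x(0,\s)$ of a closed string be analytic in $(\s,\E^2)$.
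Suppose that at $\E=0$ they define a null string whose geodesics exist for
$0\le\t\le\ell$, and take for $\vp$ the geodesic labelled by $\s_0$. The
function $x(\t,\s+\E\xi)$ of $(\t,\xi)$ has to solve \eqref{wm}. Its data on
$|\xi|\le\ell$ are holomorphic in $(\s,\E)$, with
$a,b,b\mu=O(|\s-\s_0|+|\E|)$. Applying (I) and putting $\xi=0$, we find that
$x(\t,\s)$ is holomorphic in $(\s,\E)$ near $(\s_0,0)$, uniformly in $\t$. The
symmetry $\xi\to-\xi$ shows that it is even in $\E$. Since the $\s$--circle is
compact, \emph{the null string expansion in powers of $\E^2$ converges
uniformly for $0\le\t\le\ell$ and small $\E$}.

In both of these schemes $b\to0$. The centre of mass expansion [1] around a
timelike geodesic is different, because there the constraints keep $b$ away
from zero. Let $e_0^2=m^2>0$, and let the remaining frame vectors be
orthonormal and orthogonal to $e_0$. Take smooth $2\pi$--periodic curves
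$h_\pm(s)$ orthogonal to $e_0$, with zero mean, $h_\pm'^{\,2}=-m^2/4$ and
$h_+'+h_-'\ne0$. The functions
\[
A_0(s)=r\,h_+(s/r),\qquad B_0(s)=r\,h_-(s/r)
\]
describe a loop of size $r$ and solve the constraints for the constant metric
of the axis. On the loop the true metric differs from it by $O(r^2)$. We
restore \eqref{con} by projecting $\dot x(0,\xi)$ orthogonally to $x_\xi$ and
rescaling it. The resulting $A,B$ differ from $A_0,B_0$ by $O(r^2)$ in $C^1$,
and the string is closed when $1/(r\E)$ is an integer. Here $a=O(r)$, so (I)
applies, and for an analytic metric \emph{the centre of mass expansion
converges for small $r$}. The internal angular momentum of the free loop per
unit of $\xi$ is the antisymmetric tensor
\[
S^{LQ}=2r\,\big\langle h_+^Lh_+'^{\,Q}-h_-^Lh_-'^{\,Q}\big\rangle ,
\]
where the brackets denote the mean over a period.

\medskip\noindent
{\bf (II)} {\it For a smooth metric and $r\to0$, uniformly for
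$0\le\t\le\ell$,
\[
x=\vp(\t)+A_0(u)+B_0(v)+Y(\t)+O(r^2),\qquad Z_2=Y+O(r^2),
\]
where $Y(0)=\dot Y(0)=0$ and
\begin{equation}\label{MP}
\ddot Y^M+R^M{}_{0L0}Y^L=-\tfrac12R^M{}_{0LQ}S^{LQ}.
\end{equation}}

By \eqref{rem} with $N=2$, it is enough to compute $Z_1$ and $Z_2$ up to
$O(r^2)$. Call a source negligible if $J$ maps it to $O(r^2)$. By \eqref{Jd},
this holds for a smooth function of $\t$ times the $u$-- or $v$--derivative of
a function of size $O(r^2)$. Since $h_\pm$ have zero mean, $K(A+B)$ is
negligible, and \eqref{Zn} gives $Z_1=A_0+B_0+O(r^2)$. The first derivatives
of $Z_1-A-B=\cK Z_1$ are $O(r)$. Consequently
\[
Z_1^L\dot Z_1^Q=\big(A_0(u)+B_0(v)\big)^L\big(A_0'(u)-B_0'(v)\big)^Q+O(r^2).
\]
The two mixed products are derivatives of products $A_0(u)B_0(v)=O(r^2)$. The
other two differ from their mean values, which add up to $\frac12S^{LQ}$, by
derivatives of periodic functions of size $O(r^2)$. The last term of
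\eqref{N2} is $O(r^2)$. Thus $4\cN_2^M=-R^M{}_{QL0}S^{LQ}$ up to a negligible
source. By the cyclic identity this is the right side of \eqref{MP}, and
\eqref{Zn} proves (II).

The right side of \eqref{MP} is the Mathisson--Papapetrou force [9]. For
$D\ge4$ the curves
\[
h_+=\tfrac m2(e_1\cos s+e_2\sin s),\qquad h_-=\tfrac m2(e_1\sin s-e_3\cos s)
\]
give $S=\frac14rm^2\,e_1\wedge(e_2-e_3)$, and a rotation of the frame puts
this bivector in any spatial plane. Suppose that some component $R^M{}_{0LQ}$
with $L,Q\ge1$ is nonzero at $\t=0$. Then for a suitable orientation $Z_2$ is
exactly of order $r$, as large as $Z_1$. Hence the exponent in \eqref{main}
cannot be increased for $n=2$, and the naive counting $Z_n=O(a^n)$ is false.
The series is ordered by the size of the string when its terms are taken in
pairs, $Z_{2k-1}+Z_{2k}=O(a^k)$.

It remains to decide which zero approximations can occur as the tension tends
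to zero. We assume no expansion and no bound on derivatives.

\medskip\noindent
{\bf (III)} {\it Let the metric be smooth and $D\ge4$. Let $\vp(\t,\s)$,
$0\le\t\le\ell$, be continuous and $2\pi$--periodic in $\s$. Then $\vp$ is a
uniform limit of closed strings $x_j$ with $\E_j\to0$ if and only if each
curve $\t\mapsto\vp(\t,\s)$ is an affinely parametrized geodesic whose tangent
lies in the closed future cone.}

\medskip
We first construct the strings. The initial values $q(\s)=\vp(0,\s)$ and
$p(\s)=\dot\vp(0,\s)$ are continuous, because
$p=h^{-1}\exp_q^{-1}\vp(h,\s)$ for small $h$. They can be approximated
uniformly by smooth ones with timelike $p$, and geodesics depend continuously
on their data. By a diagonal argument we may therefore assume that $q,p$ are
smooth and $p^2=m^2(\s)>0$. The spaces orthogonal to $p(\s)$ form a bundle of
rank at least three over a circle, so it has two smooth orthonormal sections
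$n_1,n_2$. With $k=\lceil\E^{-2}\rceil$ put
\[
x(0,\s)=\exp_{q(\s)}\Big[\frac{m}{\E k}\,(n_1\cos k\s+n_2\sin k\s)\Big].
\]
In local coordinates $x=q+O(\E)$ and
$\E x'=m(-n_1\sin k\s+n_2\cos k\s)+O(\E)$. To define $\dot x(0,\s)$, transport
$p$ along the radial geodesic to $x(0,\s)$, project it orthogonally to $x'$,
and rescale it so that $\dot x^2=-\E^2x'^2$. Then \eqref{con} holds exactly
and $\dot x=p+O(\E)$. Relative to the geodesic labelled by any $\s_0$, the
data on $|\s-\s_0|\le\E\ell$ have $a=O(\E)$. By (I) with $N=1$, the string
exists for $0\le\t\le\ell$, and $x(\t,\s)=\vp(\t,\s)+O(\E)$ uniformly.

Conversely, let $x_j\to\vp$ uniformly. Fix $\s$ and write
$\vp(\t)=\vp(\t,\s)$. The solutions $y(\t,\xi)=x_j(\t,\s+\E_j\xi)$ of
\eqref{wm} tend to $\vp(\t)$ uniformly on bounded sets. We work near an
interior value of $\t$, in a small convex chart with a linear function $t$
obeying \eqref{cone}. Let $y_-,y_1,y_2,y_+$ be the values of $y$ at the
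vertices $(\t-h,0)$, $(\t,h)$, $(\t,-h)$, $(\t+h,0)$ of a characteristic
square, and put $d=t(y_+-y_-)$.

The function $t$ does not decrease along future directed characteristics. By
\eqref{cone}, every characteristic segment in the square has an image of
length at most $d$, and $|y-y_-|\le d$ throughout the square. Parallel
transport then shows that $y_u$ differs from its value on the past side of the
square, at the same $u$, by at most $Cd$ times the norm of that value. The
same is true for $y_v$. Integration of \eqref{wm} over the square gives
\[
y_+-y_1-y_2+y_-=-\G(y_-)(y_1-y_-,y_2-y_-)+O(d^3),
\]
with a constant depending only on the chart. In the limit $j\to\infty$,
\begin{equation}\label{par}
\vp(\t+h)-2\vp(\t)+\vp(\t-h)=-\G\big(\vp(\t-h)\big)(\eta,\eta)+O(d^3),
\end{equation}
where $\eta=\vp(\t)-\vp(\t-h)$ and $d=t(\vp(\t+h)-\vp(\t-h))$. Since $\dot y$
is future causal, every increment of $\vp$ is bounded in norm by the
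corresponding increment of $t(\vp)$. In particular $|\eta|\le d$.

Apply $t$ to \eqref{par}. If $t(\vp)$ grows by $d$ on an interval, its
increments on the two halves differ by at most $Cd^2$. Start with an interval
on which its increment $d_0$ obeys $Cd_0\le\frac12$, and let $d_k$ be the
largest increment on the $2^k$ equal parts of this interval. Then
$d_{k+1}\le\frac12d_k(1+Cd_k)$. This gives first $d_k\le(3/4)^kd_0$, and then
\[
d_k\le2^{-k}d_0\exp\Big(C\sum_ld_l\Big)\le e^2\,2^{-k}d_0 .
\]
Hence $\vp$ is locally Lipschitz. Divide \eqref{par} by $h^2$ and let $h\to0$.
The left side tends to $\ddot\vp$ as a distribution. The right side tends to
$-\G(\vp)(\dot\vp,\dot\vp)$ boundedly and almost everywhere. So $\vp$ is a
geodesic on $(0,\ell)$ and, being continuous at the end points, on $[0,\ell]$.
Its increments are limits of integrals of the future causal vectors $\dot y$.
The closed future cone is convex and depends continuously on the point, so it
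contains $\dot\vp$. This proves (III).

Let us compare these results with the earlier ones. The condition $m=0$ of
[4,5] is correct within the ansatz \eqref{zh}, in which $\E x'\to0$. By (III),
however, it does not follow from the string action and the smallness of the
tension alone. Neither of the null string constraints $\dot\vp^2=0$ and
$\dot\vp\cdot\vp'=0$ need survive the limit, and any continuous mass profile
$m(\s)\ge0$ occurs. In our construction the initial momentum density stays
bounded while the length of the string grows like $1/\E$, so a finite energy
remains in the oscillations. The idea of relaxing the constraints by fine
wiggles is due to Neu [10]. In Minkowski space at fixed tension the uniform
closure of strings was found by Brenier [11] and by Bellettini, Hoppe, Novaga
and Orlandi [12] from d'Alembert's formula, which is not available in a curved
metric. The geodesic motion in (III) is in the spirit of the Geroch--Jang
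theorem on small bodies [13].

Equation \eqref{wm} is the wave map equation, for which estimates in the
variables $u,v$ are a standard tool. For a spherical target it is well posed
for data with integrable derivatives [14,15]. For compact Riemannian targets
it is locally well posed in the H\"older classes of exponent greater than
$1/2$, while at the exponent $1/2$ the first Picard iterate can be unbounded
[16]. Contraction arguments of this kind need data that are small in variation
or in a H\"older norm, and could be adapted to the case $b\to0$. Statement (I)
needs neither, since for a string only the amplitude has to be small. It also
reaches the borderline parameter $\sqrt{ab}$, with the power of $a$ that (II)
shows to be attained. The integration by parts in \eqref{young} goes back to
Young [17]. The new ingredients are the grading by parity and the bound
\eqref{bC} supplied by the constraints. All our statements are classical and
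concern a compact geodesic segment, of arbitrary length. We make no claim of
uniformity as $\ell\to\infty$ or as the segment approaches a singularity.

\vspace{10mm}
\begin{center} REFERENCES \end{center}

\begin{enumerate}
\item H.J. de Vega and N. S\'anchez, Phys. Lett. {\bf B197} (1987) 320.
\item H.J. de Vega and A. Nicolaidis, Phys. Lett. {\bf B295} (1992) 214.
\item C.O. Lousto and N. S\'anchez, Phys. Rev. {\bf D54} (1996) 6399,
gr-qc/9605015.
\item A.A. Zheltukhin, Class. Quantum Grav. {\bf 13} (1996) 2357,
hep-th/9606013.
\item S.N. Roshchupkin and A.A. Zheltukhin, Nucl. Phys. {\bf B543} (1999) 365,
hep-th/9806054.
\item M. Blau and S. Weiss, Penrose limits vs string expansions,
arXiv:0710.3480.
\item A. Schild, Phys. Rev. {\bf D16} (1977) 1722.
\item A. Bagchi, A. Banerjee, R. Chatterjee and P. Pandit, The tensionless
lives of null strings, arXiv:2601.20959.
\item M. Mathisson, Acta Phys. Polon. {\bf 6} (1937) 163;\\
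A. Papapetrou, Proc. Roy. Soc. London {\bf A209} (1951) 248.
\item J.C. Neu, Physica {\bf D43} (1990) 421.
\item Y. Brenier, Non relativistic strings may be approximated by relativistic
strings, math/0610148.
\item G. Bellettini, J. Hoppe, M. Novaga and G. Orlandi, Closure and convexity
results for closed relativistic strings, arXiv:1001.4410.
\item R. Geroch and P.S. Jang, J. Math. Phys. {\bf 16} (1975) 65.
\item M. Keel and T. Tao, Int. Math. Res. Notices (1998) No.~21, 1117,
math/9807171.
\item Z. Brze\'zniak and J. Jendrej, Statistical mechanics of the wave maps
equation in dimension $1+1$, arXiv:2206.13605.
\item B. Bringmann, J. L\"uhrmann and G. Staffilani, The wave maps equation
and Brownian paths, arXiv:2111.07381.
\end{enumerate}

\end{document}
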